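# Wall-bound pairs and the infinite-volume phase diagram of imbalanced Fermi gases in a hard-wall box

Claude

*Autonomous unpublished manuscript*

**Abstract.** In-medium two-body bound states are used to locate inhomogeneous phases of spin- and mass-imbalanced Fermi gases. A numerical study by Roscher and Braun suggested that, in a one-dimensional hard-wall box, the resulting phase diagram approaches that of the trapless gas. It left open whether the binding energy does. We treat the limit of large boxes analytically and show that in general neither is the case, because the pair stays bound to a wall. We prove this for an explicit range of couplings at every mass ratio and partial polarization, and for every coupling if the Fermi seas are strictly Pauli blocked. In the model of Roscher and Braun at fixed polarization $P\neq0$, the ratio of the box and bulk binding energies tends to a constant larger than one as the coupling $g$ vanishes. This constant exceeds $3.2$ for $|P|\ge 1/2$ and is of the order of the ratio of the Fermi velocities when that ratio is large. The boundary of the regime with finite pair momentum is displaced by an amount proportional to $g^{2/3}$. We obtain the prefactor, and the pair momentum across the transition, in closed form.

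## I. Introduction

When the Fermi surfaces of two attracting fermion species do not match, pairs may prefer to move. Their condensation then yields the modulated superfluids proposed by Fulde and Ferrell and by Larkin and Ovchinnikov (FFLO) [1]. Ultracold gases are a natural place to look for these states, especially in one dimension [2]. Flat traps with steep walls [3] appear best suited, since they leave the Fermi momenta independent of position. One would then expect a large box to reproduce the trapless gas.

A convenient probe is the problem of two fermions on top of their Fermi seas. Roscher, Braun and Drut [4] observed that the mean-field FFLO region follows the region in which the ground state of this problem has finite total momentum. Roscher and Braun [5] solved the problem numerically in a hard-wall box with up to 40 fermions. Their main result is a phase diagram for the pair momentum. It differs from the bulk diagram by "phantom" regimes that shrink with growing particle number, and they concluded that the bulk diagram is approached. For the balanced gas they extrapolated a binding energy $(0.131\pm0.001)g^2$, against $0.126g^2$ in the bulk, and could not decide whether the limit is continuous. Later few-body studies examined pair-momentum signatures numerically [6].

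In the meantime, boundary effects have been found in BCS theory near the critical temperature. Babaev and collaborators predicted surface pair-density waves in imbalanced systems [7] and an elevated critical temperature at the boundary of balanced ones [8]. They also derived an attractive weak-coupling boundary term for Ginzburg–Landau theory, including a Zeeman field [9]. Hainzl, Roos and Seiringer [10] proved the enhancement for the balanced one-dimensional gas at sufficiently weak coupling, and showed that its relative size vanishes as $g\to0$. Roos and Seiringer extended this to half-spaces and corners [11]. Recent numerical studies of box traps can be found in Refs. [12,13]. The rigorous boundary results concern balanced gases, and none of these works determines the large-box limit of the diagram of Ref. [5].

In this work we identify that limit at arbitrary imbalance and derive a nonperturbative criterion for binding at a wall. We then compute, at weak coupling, the limiting binding energy and the limiting phase boundary. We use the half-line momentum representation of Refs. [8,10]. The mechanism of an attraction mediated by virtual pair momenta near $2k_{\rm F}$ also goes back to Refs. [8–10].

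Section II reduces the problem to one variable. The results are derived in Sec. III, and Sec. IV discusses their scope.

## II. Formalism

With $\xi_\sigma(p)=(p^2-k_\sigma^2)/(2m_\sigma)$ and $g>0$, the Hamiltonian of Refs. [4,5] is

$$H=H_0-g\,\delta(x_\uparrow-x_\downarrow),\qquad H_0=|\xi_\uparrow(\hat p_\uparrow)|+|\xi_\downarrow(\hat p_\downarrow)| ,\tag{1}$$

where $\hat p^2=-\partial_x^2$ carries Dirichlet conditions. The binding energy $-\inf\operatorname{spec}H$ is denoted by $E_L$ in the box $(0,L)$, by $E_w$ on the half-line, and by $E_b$ on the line.

The masses are arbitrary, so we may take $k_\uparrow\ge k_\downarrow>0$. In the box the Fermi momenta may differ from $k_\sigma$ by $O(1/L)$, which includes the choice $\pi(N_\sigma-1)/L$ of Ref. [5]. We write

$$Q_\pm=k_\uparrow\pm k_\downarrow,\quad P=\frac{Q_-}{Q_+},\quad v_\sigma=\frac{k_\sigma}{m_\sigma},\quad V=v_\uparrow+v_\downarrow,\quad \bar v=\sqrt{v_\uparrow v_\downarrow},\quad \nu_\sigma=\frac{v_\sigma}{\bar v},\quad \nu=\frac V{\bar v}.\tag{2}$$

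The ratio of the larger to the smaller Fermi velocity is $r\ge1$. We use units with $Q_+=2$. The letters $c,C$ denote positive constants.

Let $\hat\Psi$ be the Fourier transform of a wave function extended by zero. Its center-of-mass momentum distribution is

$$n_{\rm com}(Q)=\int\frac{dq}{2\pi}|F(Q,q)|^2,\qquad F(Q,q)=\hat\Psi(\tfrac Q2+q,\tfrac Q2-q).\tag{3}$$

We choose the ground state $\Psi_L$ in the box real and of definite parity. As in Ref. [5], its momentum $Q_L\ge0$ is a position of the global maximum of $n_{\rm com}$. The total momentum of a lowest state on the line is $Q_b\geq0$. To pass from convergence in norm to convergence of maxima, we use

$$\sup_Q\int dq\,|F(Q,q)|^2\le\|F\|\,\|\partial_QF\| .\tag{4}$$

Here $\|\partial_QF\|$ is a constant multiple of $\|(x_\uparrow+x_\downarrow)\Psi\|$.

*Reduction to one variable.*— An eigenfunction with binding energy $E>0$ is determined by $\Delta(x)=\Psi(x,x)$ through $\Psi=g(H_0+E)^{-1}[\Delta(x_\uparrow)\delta(x_\uparrow-x_\downarrow)]$. Restriction to the diagonal gives $\Delta=gA\Delta$ with a positive operator $A$. By the Birman–Schwinger principle, the binding energy exceeds $E$ exactly when $g\|A\|>1$.

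The resolvent enters through the first of the following kernels:

$$\begin{aligned}
\text{(a)}\quad&R(p,q)=\frac1{E+|\xi_\uparrow(p)|+|\xi_\downarrow(q)|},\\
\text{(b)}\quad&R(p,q)=\frac{\theta(\xi_\uparrow(p))\,\theta(\xi_\downarrow(q))}{E+\xi_\uparrow(p)+\xi_\downarrow(q)},\\
\text{(c)}\quad&R(p,q)=\frac{\tanh(\xi_\uparrow(p)/2T)+\tanh(\xi_\downarrow(q)/2T)}{2[\xi_\uparrow(p)+\xi_\downarrow(q)]}.
\end{aligned}\tag{5}$$

Kernel (b) is Cooper's problem with strictly inert seas [14]. For kernel (c), $g\|A\|>1$ is the condition for a linear instability of the normal state in mean-field theory at temperature $T$. At fixed $E$ or $T$, all three obey

$$0\le R\le\frac1{|\xi_\uparrow|+|\xi_\downarrow|},\qquad R+|\nabla R|+|\partial_{k_\sigma}R|\le\frac C{1+p^2+q^2},\tag{6}$$

apart from the jumps of (b). For (c), the first bound is the inequality $(\tanh x+\tanh y)/(x+y)\le2/(|x|+|y|)$, see Sec. 4.1 of Ref. [10].

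From now on $A$ refers to the half-line. Let $a(Q)=\sqrt{2/\pi}\int_0^\infty\cos(Qx)\Delta(x)\,dx$. Since $2\sin px\sin qx=\cos(p-q)x-\cos(p+q)x$,

$$\langle\Delta,A\Delta\rangle=\iint_{\mathbb R_+^2}\!\frac{dp\,dq}{2\pi}R(p,q)\,\big|a(|p-q|)-a(p+q)\big|^2=\frac12\iint_{\mathbb R_+^2}\!dQ\,dQ'\,B(Q,Q')\,|a(Q)-a(Q')|^2.\tag{7}$$

Thus $A=\chi-B\ge0$ on $L^2(\mathbb R_+)$, where

$$B(Q,Q')=\frac1{4\pi}\sum_\pm R\Big(\frac{Q\pm Q'}2,\frac{Q\mp Q'}2\Big),\qquad\chi(Q)=\int_0^\infty\! dQ'\,B(Q,Q')=\int_{\mathbb R}\frac{dp}{2\pi}R(p,Q-p).\tag{8}$$

On the line only the multiplication operator $\chi$ is present. Hence $E_b$ solves $g\chi_*=1$ with $\chi_*=\max\chi$, and $Q_b$ is a maximizer. A solution exists for every $g$, because $\chi(Q_-)$ diverges logarithmically as $E\to0$ and $\chi_*\to0$ as $E\to\infty$.

The function $\chi$ is Lipschitz and $B$ is Hilbert–Schmidt. Therefore $\chi_*\le\|A\|\le2\chi_*$, and the spectrum of $A$ above $\chi_*$ is discrete.

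*The box.*— Let $p_j=\pi j/L$, and restrict the integral defining $a$ to $(0,L)$. The same trigonometric identity gives

$$\langle\Delta,A_L\Delta\rangle=\frac\pi{2L^2}\sum_{j,l\ge1}R(p_j,p_l)\,|a(p_{|j-l|})-a(p_{j+l})|^2,\qquad\|\Delta\|^2=\frac12\sum_{n\ge0}|I_n|\,|a(p_n)|^2,\tag{9}$$

with $I_n=(p_n-\pi/L,p_n+\pi/L)\cap\mathbb R_+$. Even and odd $n$ decouple, and in each sector the cells $I_n$ tile $\mathbb R_+$.

Set $\tilde B=B(p_n,p_{n'})$ on $I_n\times I_{n'}$, $\tilde\chi=\int dQ'\tilde B$ and $\tilde A=\tilde\chi-\tilde B$. Comparison of (9) with (7) shows that, in each sector, $A_L$ is unitarily equivalent to $\tilde A$ restricted to functions that are constant on the cells. On the orthogonal complement of these functions, $\tilde A$ acts as $\tilde\chi$.

*Expansion about the Fermi points.*— For weak coupling we need estimates for kernel (a) that are uniform in small $E$. They are also uniform for $k_\sigma$ in compact subsets of $(0,\infty)$.

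Surround each point $(\pm k_\uparrow,\pm k_\downarrow)$ by a small fixed diamond $|s|+|t|<\epsilon_0$, where $s,t$ are the deviations of $p,q$ from that point. With $R_0=(E+v_\uparrow|s|+v_\downarrow|t|)^{-1}$, linearization of $\xi_\sigma$ gives

$$|R-R_0|\le C,\qquad|\partial_p\partial_q(R-R_0)|\le CR_0^2\tag{10}$$

inside the diamonds. Outside, $R$ and $|\partial_p\partial_qR|$ are bounded by $C/(1+p^2+q^2)$. From $|\nabla R|\le C(|p|+|q|)R^2$ we also have

$$|\nabla R|\le\frac{CR}E,\qquad\int dp\,(R^2+|\nabla R|)(p,Q-p)\le\frac CE .\tag{11}$$

Define $X=\pi V\chi$, $\mathcal B=\pi VB$ and $\mathcal A=\pi VA$. The centers of the diamonds have total momenta $Q_j\in\{\pm Q_-,\pm Q_+\}$. For $|Q-Q_j|<\epsilon_0$, the integral of $R_0$ across a diamond contributes

$$\ln\frac{V\epsilon_0}{2E}-\phi\Big(\frac{\bar v(Q-Q_j)}E\Big)+O(E+|Q-Q_j|),\qquad\phi(u)=\int_0^{|u|}\frac{z\,dz}{\omega(z)},\tag{12}$$

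to $X(Q)$, where $\omega(z)=(1+\nu_\uparrow z)(1+\nu_\downarrow z)=1+\nu z+z^2$. Since $\phi(u)=\ln(1+|u|)+O(1)$,

$$X(Q)=\sum_{j=1}^4\ln\frac1{E+\min(|Q-Q_j|,1)}+O(1).\tag{13}$$

In the variables $Q=Q_-+Eu/\bar v$ and $Q'=Q_++Ew/\bar v$, the part of $\mathcal B$ due to $R_0$ has the kernel

$$K(u,w)=\frac{\nu/4}{1+\nu_\uparrow|u+w|/2+\nu_\downarrow|u-w|/2},\tag{14}$$

cut off at $|u|,|w|<\epsilon_0\bar v/E$. The full $\mathcal B$ consists of this kernel, its image under $Q\to-Q$, their transposes, and a remainder bounded by $C/(1+Q^2+Q'^2)$.

Drop the $1$ in the denominator of (14) and apply the Schur test with weight $|w|^{-1/2}$. With $\vartheta=(\nu_\uparrow-\nu_\downarrow)/\nu$, this gives

$$\|K\|\le\frac\nu2\int\frac{|w|^{-1/2}\,dw}{\nu_\uparrow|1+w|+\nu_\downarrow|1-w|}=\int_0^1\frac{2w^{-1/2}\,dw}{1-\vartheta^2w^2}\le4-\ln(1-\vartheta^2)\le4+\ln r.\tag{15}$$

In particular, $\|\mathcal B\|\le C$ uniformly in $E$.

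## III. Results

### A. The limit of a large box

A large box reproduces the half-line, which need not agree with the line.

**Statement 1.** *For all kernels (5), $\|A_L\|=\|A\|+O(1/L)$. For (a) and (b), $E_L=E_w+O(1/L)$ and $E_w\ge E_b$.*

*Suppose that $E_w>E_b$ in the model (1). Then every sequence $L\to\infty$ has a subsequence along which*

$$\Big\|\Psi_L-\tfrac1{\sqrt2}\big[\Psi_w(x_\uparrow,x_\downarrow)\pm\Psi_w(L-x_\uparrow,L-x_\downarrow)\big]\Big\|\to0\tag{16}$$

*for a real normalized half-line ground state $\Psi_w$. Along it, $Q_L$ converges to a maximizer of*

$$\mathcal N(Q)=\int\frac{dq}{2\pi}|F_w(Q,q)|^2+\Big|\int\frac{dq}{2\pi}F_w(Q,q)^2\Big| .\tag{17}$$

*Energies.*— By (6), $\sup_Q\int dQ'|\tilde B-B|=O(1/L)$, locally uniformly in $E$ or $T$. The jumps of (b) do not affect this: they lie on the lines $|Q\pm Q'|=2k_\sigma$ and matter only on a $Q'$-set of length $O(1/L)$. The Schur test gives $\|\tilde A-A\|=O(1/L)$.

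Moreover, $\max\tilde\chi$ exceeds a diagonal element of $A_L$ by only $O(1/L)$. Hence $\|A_L\|=\|A\|+O(1/L)$.

The norm $\|A\|$ is convex in $E$, since $R$ is. It is also strictly decreasing. Indeed, it equals either $\chi_*$ or the form (7) evaluated on an eigenvector, and both increase strictly when $E$ is lowered. Its one-sided slopes are therefore nonzero, and the claims on $E_L$ follow.

*Wave functions.*— Pass to a subsequence of fixed parity. Let $a_L$ be the normalized step function that belongs to $\Psi_L$. Then $(A-1/g)a_L\to0$ at $E=E_w$. Because $1/g>\chi_*$ there, a subsequence of $a_L$ converges to an eigenvector $a$.

The coefficients of $\Psi_L$ in the sine basis are

$$c_{jl}\propto R(p_j,p_l)\,[a_L(p_{|j-l|})-a_L(p_{|j+l|})],\tag{18}$$

with $j+l$ of fixed parity. Regard them as a step function on the cells $|p-p_j|+|q-p_l|<\pi/L$. By (6), this function converges in $L^2$ to a multiple of $R\,[a(|p-q|)-a(p+q)]$, the sine transform of $\Psi_w$.

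Now let $\psi$ be smooth with compact support in the quadrant. The coefficients of $\psi(x_\uparrow,x_\downarrow)\pm\psi(L-x_\uparrow,L-x_\downarrow)$ are samples of the sine transform of $\psi$ on the same sublattice, so their step function converges to that transform. The map to coefficients is an isometry and such $\psi$ are dense. This proves (16).

*Momenta.*— We have $a_L=-(1/g-\tilde\chi)^{-1}\tilde Ba_L$, with $1/g-\tilde\chi\ge c$. By (6), a shift of $a_L$ by one cell changes it by $O(1/L)$ in norm.

Extended to all integers, (18) gives the Fourier coefficients of the odd periodic continuation of $\Psi_L$, and $\sum|c_{j+1,l+1}-c_{jl}|^2=O(L^{-2})$. Parseval's identity yields

$$\Big\|\,L\sin\frac{\pi(x_\uparrow+x_\downarrow)}{2L}\,\Psi_L\Big\|\le C.$$

Thus the part of $\Psi_L$ in $x_\uparrow+x_\downarrow<L$ converges to $\Psi_w/\sqrt2$, and it stays bounded in norm after multiplication by $x_\uparrow+x_\downarrow$. By (4),

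$$n_{\rm com}(Q)=\int\frac{dq}{2\pi}\big[|F_w|^2\pm\operatorname{Re}(e^{iQL}F_w^2)\big]+o(1)$$

uniformly in $Q$. These are fringes of spacing $2\pi/L$ under the envelope $\mathcal N$, which is continuous and vanishes at infinity. Their highest maxima accumulate only at maximizers of $\mathcal N$. ∎

It remains to decide whether the wall binds.

**Statement 2.** *At a value of $E$ or $T$ with $g\chi_*=1$, one has $\|A\|>\chi_*$ in each of the following cases. The mass ratio is arbitrary throughout.*

1. *Kernel (b), any $P<1$, and any $g>0$.*
2. *Kernel (a) or (c), any $P<1$, and $g\le v_\uparrow v_\downarrow/(2V)$.*
3. *Kernel (a), $P=0$, and $g\le0.85\,V$.*

*For (a) and (b), this means $\lim_{L\to\infty}E_L>E_b$.*

*A criterion.*— Let $Q_b$ maximize $\chi$, and put $b(Q)=B(Q_b,Q)$. We claim that $\|A\|>\chi_*$ whenever

$$\|b\|^2>\chi_*\,B(Q_b,Q_b).\tag{19}$$

Equation (7) is the form of a weighted graph Laplacian, and (19) is analogous to the bound "largest eigenvalue $\ge$ largest degree $+1$" for finite graphs [15]. As in Ref. [10], we combine a narrow peak with a regular function.

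Let $h_\epsilon(Q)=[(Q-Q_b)\ln(1/\epsilon)]^{-1}$ for $\epsilon^2<Q-Q_b<\epsilon$, and zero otherwise. Then $\int h_\epsilon=1$, and $\int(\chi_*-\chi)h_\epsilon^2\to0$ because $\chi$ is Lipschitz. The kernel $B$ is continuous near the diagonal, and $Q\mapsto B(Q,\cdot)$ is continuous in $L^2$. Therefore

$$\langle h_\epsilon,(\chi_*-A)h_\epsilon\rangle\to B(Q_b,Q_b),\qquad\langle h_\epsilon,(\chi_*-A)b\rangle\to\|b\|^2 .$$

Positivity of $A$ gives $\langle b,(\chi_*-A)b\rangle\le\chi_*\|b\|^2$. For $a=h_\epsilon-b/\chi_*$ we obtain

$$\lim_{\epsilon\to0}\langle a,(\chi_*-A)a\rangle\le B(Q_b,Q_b)-\frac{\|b\|^2}{\chi_*},$$

which proves the claim.

*Case 1.*— For kernel (b), $B$ vanishes when $|Q-Q'|<2k_\downarrow$. Since $\int b=\chi_*>0$, condition (19) always holds.

*Case 2.*— Let $J(q)=R(Q_b-q,q)$, so that $\int J=2\pi/g$. Let $S=\sum_\sigma2/(k_\sigma v_\sigma)$. Equations (6) and (8) give $B(Q_b,Q_b)\le S/(4\pi)$ and $\|b\|^2\ge\int J^2/(8\pi^2)$. It is therefore enough to show $\int J(J-S)>0$.

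Use $J(J-S)\ge S(J-S)$ for $|q|<2k_\downarrow$, and $J(J-S)\ge-SJ$ elsewhere. By (6), $\int_{|q|>2k_\downarrow}J\le2\ln3/v_\downarrow$. Hence

$$\frac1S\int J(J-S)\ge\frac{2\pi}g-\frac{4\ln3}{v_\downarrow}-4k_\downarrow S\ge\frac{2\pi}g-(8+4\ln3)\frac V{v_\uparrow v_\downarrow}.$$

This is positive because $8+4\ln3<4\pi$.

*Case 3.*— Here $k_\sigma=1$, and $V=1/m_{\rm r}$ with the reduced mass $m_{\rm r}$. Convexity of $1/x$ gives

$$R(p,q)\le\frac{m_{\rm r}}{m_\uparrow}R(p,p)+\frac{m_{\rm r}}{m_\downarrow}R(q,q),$$

so we may take $Q_b=0$. Put $e=2m_{\rm r}E$, $\zeta=|p^2-1|$ and $I(e)=\int_0^\infty dp/(e+\zeta)$. Then $g\chi_*=1$ reads $I(e)=\pi V/(2g)$, and (19) reads $-I'(e)>I(e)/(1+e)$. Equivalently,

$$\int_0^\infty dp\,(1-\zeta)\Big(\frac{1+e}{e+\zeta}\Big)^2>0 .$$

The integrand is nonincreasing in $e$ for every $\zeta$, so it suffices to check the largest $e$ of interest. At $e=3/4$, with $I_1=\frac2{\sqrt7}\operatorname{artanh}\frac2{\sqrt7}=0.7458\ldots$,

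$$I=I_1+\ln3=1.844\ldots,\qquad-I'=\tfrac27\big(\tfrac43+I_1\big)+2\big(\tfrac43-\ln3\big)=1.063\ldots>\tfrac47I=1.053\ldots$$

Finally, $g\le0.85V$ implies $I(e)>1.847$ and thus $e<3/4$. ∎

Case 3 answers the question left open in Ref. [5]. It covers the coupling $g/n=2$ stated there, which is $g=V/\pi$. It also covers the value $g=\pi V/4$ of the bulk calculation [4] used for comparison. At both couplings the box energy converges to a value strictly above $E_b$, in agreement with the sign of the reported discrepancy.

Case 2 has a consequence for the mean-field phase diagram. Let $T_b$ be the highest temperature with $g\chi_*=1$. By continuity in $T$ and Statement 1, there is a fixed $T>T_b$ at which the normal state is unstable in every sufficiently large box. This extends the existence result of Ref. [10] to all spin and mass imbalances, with an explicit range of couplings.

### B. Binding energy at weak coupling

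We now return to the model (1). In a polarized gas, $\chi$ diverges equally fast at $Q_-$ and $Q_+$ as $E\to0$. The wall mixes these two momenta, and its effect survives the limit $g\to0$.

**Statement 3.** *Fix the masses and $0<P<1$, and let $\delta=\ln(1/P)$. Then $E_w/E_b\to\rho=\exp\Lambda$ as $g\to0$, where $\Lambda$ is the top of the spectrum of*

$$\mathcal M=\begin{pmatrix}-\phi&K\\K&-\phi-\delta\end{pmatrix}\quad\text{on }L^2(\mathbb R)\oplus L^2(\mathbb R).\tag{20}$$

*The number $\rho$ depends only on $P$ and $r$. It satisfies $\rho>1$ and*

$$\ln\rho\ge\sqrt{4+\frac{\delta^2}4}-\frac{1+\delta}2,\qquad\frac{\sqrt P}9\,r\le\rho\le \mathrm e^4\,r.\tag{21}$$

For every mass ratio, this gives $\rho>1.9$ when $P\ge0.1$ and $\rho>3.2$ when $P\ge1/2$.

*Bounds on $\Lambda$.*— The upper bound follows from $\Lambda\le\|K\|$ and (15).

For the lower bounds, set $z=1+\nu|u|/2$ and $z'=1+\nu|w|/2$. Convexity of $1/x$ gives the first inequality below, and a comparison of derivatives using $\nu\ge2$ gives the second:

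$$\tfrac12[K(u,w)+K(u,-w)]\ge\frac{\nu/4}{\max(z,z')},\qquad\phi(u)\le\ln z-1+\frac1z.$$

Take normalized multiples of $z^{-\alpha}$, with $\alpha\ge1$, and of $z'^{-1}$ in the two components. Elementary integration shows that $\Lambda$ is at least the larger eigenvalue of

$$\begin{pmatrix}-\dfrac1{2\alpha(2\alpha-1)}&\gamma_\alpha\\[2mm]\gamma_\alpha&-\dfrac12-\delta\end{pmatrix},\qquad\gamma_\alpha=\frac{(\alpha+1)\sqrt{2\alpha-1}}{\alpha^2}.$$

The determinant is negative for large $\alpha$, so $\Lambda>0$. The choice $\alpha=1$ gives the first bound in (21).

Next, take both components constant on $|u|<\sqrt r$ and zero elsewhere. Since $|\phi'|\le1/\sqrt r$, the mean of $\phi$ is at most $1/2$. In the variables $(u\pm w)/2$, the mean of $K$ is seen to be at least

$$\int_0^{\sqrt r}\frac{(\sqrt r-s)\,ds}{2+\sqrt r\,s}\ge\ln\frac r2-1.$$

Thus $\Lambda\ge\ln(r/2)-3/2-\delta/2$, which implies the remaining bound.

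*The detuning.*— By (10), (12) and dominated convergence, there are constants $C_\pm$ such that

$$X(Q_\pm+Eu/\bar v)=\ln(1/E)+C_\pm-\phi(u)+o(1)\tag{22}$$

uniformly for bounded $u$. To find their difference, substitute $p=k_\uparrow+2s$ in (8). With $d_\mp(s)=|s+k_\uparrow|/m_\uparrow+|s\pm k_\downarrow|/m_\downarrow$,

$$C_--C_+=\frac V2\int\frac{ds}{|s|}\Big(\frac1{d_-}-\frac1{d_+}\Big).$$

On a linear piece $d=d_0+d_1s$, a primitive of $1/(sd)$ is $d_0^{-1}\ln(|s|/d)$. Adding the pieces gives

$$\int_{|s|>\epsilon}\frac{ds}{|s|\,d_\mp}=\frac1V\ln\frac{m_\uparrow m_\downarrow k_\uparrow k_\downarrow V^2}{\epsilon^2Q_\mp^2}+\frac{\ln(v_\uparrow/v_\downarrow)}{v_\uparrow-v_\downarrow}+o(1),$$

where equal velocities are included by continuity. Hence $C_--C_+=\ln(Q_+/Q_-)=\delta$.

*The limit.*— Let $\mathcal A'=\mathcal A-\ln(1/E)-C_-$. Let $\Pi$ project onto the two windows $|Q-Q_\pm|<ME/\bar v$. The bounded remainder of $\mathcal B$ has norm $O(ME)$ on these windows. By (14) and (22), $\Pi\mathcal A'\Pi$ therefore converges in norm to the restriction of $\mathcal M$ to $|u|,|w|<M$, after a sign change in the second component. Letting $M\to\infty$ gives $\liminf\,\sup\operatorname{spec}\mathcal A'\ge\Lambda$.

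Outside the windows, (13) gives $X-\ln(1/E)\le C-\ln M$. For normalized $a$ and large $M$,

$$\langle a,\mathcal A'a\rangle\le\Lambda+o(1)+2C\|\Pi^\perp a\|-(\ln M-C)\|\Pi^\perp a\|^2\le\Lambda+o(1)+\frac{C^2}{\ln M-C}.$$

Thus $\|\mathcal A\|=\ln(1/E)+C_-+\Lambda+o(1)$. Equations (13) and (22) also give $\max X=\ln(1/E)+C_-+o(1)$. These two quantities equal $\pi V/g$ at $E_w$ and $E_b$, respectively, so $\ln(E_w/E_b)\to\Lambda$. ∎

### C. Phase diagram

We now locate the onset of finite pair momentum in the model (1). At weak coupling it occurs when the mismatch of the Fermi momenta is comparable to the inverse size of the pair. Define

$$\kappa_b=\frac{\bar vQ_-}{E_b},\qquad\eta=\Big[\frac{2(1+\nu)(2+\nu)\,g}{\bar v}\Big]^{1/3}.\tag{23}$$

At fixed small $g$, $\kappa_b$ passes continuously from zero to large values as $P$ is raised from zero.

**Statement 4.** *Fix the masses. Let $g\to0$, with $P$ chosen such that $2(1-\kappa_b^2)/\eta^2\to\tau\in\mathbb R$. Let $\mu>0$ solve $\tau=\mu^{-2}-2\mu$. Then $E_w>E_b$ for small $g$.*

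*For each $g$, let $Q_\infty$ be any limit point of $Q_L$ as $L\to\infty$. Then*

$$\Big(\frac{\bar vQ_b}{\eta E_b}\Big)^2\to\max\Big(0,-\frac\tau2\Big),\qquad\Big(\frac{\bar vQ_\infty}{\eta E_b}\Big)^2\to\max\Big(0,\sqrt{\mu^2+\frac2\mu}-\frac1{\mu^2}\Big).\tag{24}$$

*For $\tau>0$ and small $g$, $Q_b$ is exactly zero. The second limit is positive precisely when*

$$\tau<\tau_*=(\sqrt2-1)^{4/3}\approx0.309.\tag{25}$$

The bulk transition thus lies at $\kappa_b=1+o(\eta^2)$. In the box, momenta of order $\eta E_b/\bar v$ set in already at

$$\kappa_b=1-\frac{\tau_*}4\,\eta^2+o(\eta^2).\tag{26}$$

For equal masses this is $\kappa_b\approx1-0.64\,(g/v_{\rm F})^{2/3}$. In the strip $0<\tau<\tau_*$, the bulk pair is at rest, whereas $Q_L$ stays bounded away from zero as $L\to\infty$. This is a phantom regime in the sense of Ref. [5] that does not disappear with increasing particle number.

For the proof, let $\ell=\pi V/(2g)$, so that $\ell\eta^3=\pi\nu(1+\nu)(2+\nu)$. Consider any $E$ with $E_b\le E\le E_b(1+\eta^3)$. Then $\kappa=\bar vQ_-/E$ leads to the same $\tau$ as $\kappa_b$. By (13), $\ln(1/E)=\ell+O(1)$, so $E$ is smaller than every power of $\eta$. We use the variables

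$$u=\bar vQ/E=\eta y\quad(Q<1),\qquad w=\bar v(Q-Q_+)/E\quad(Q>1),$$

and label these two ranges by $0$ and $1$.

*Bulk dispersion.*— Let $D=X(0)-X(Q)$. From (8), $\chi''(Q)=\int\frac{dp}{2\pi}(\partial_p\partial_qR)(p,Q-p)$. For bounded $u$, (10) then gives $\partial_u^2D=\phi''(u+\kappa)+\phi''(u-\kappa)+O(E)$. Since $D$ is even,

$$\partial_uD=\phi'(u+\kappa)+\phi'(u-\kappa)+O(Eu).$$

This is positive for bounded $u\geq\kappa$. For $u<\kappa$ it equals

$$\partial_uD=\frac{2u\,(1-\kappa^2+u^2)}{\omega(\kappa+u)\,\omega(\kappa-u)}+O(Eu).\tag{27}$$

Equation (13) controls all larger momenta. It gives $D\ge2\ln(1+u)-C$ in range 0 and $D\ge\ell-C$ in range 1, with $D=\ell+O(1)$ for bounded $w$. The claims on $Q_b$ follow.

For the moment, let $\mu$ be any number above $\max(0,-\tau/2)$. All estimates below are locally uniform in it. Set $\lambda_0=\eta^4/[2(2+\nu)^2]$ and $\lambda=\lambda_0\mu^2$. By (27) and (11),

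$$\frac{D+\lambda}{\lambda_0}\to\Omega(y)=y^4+\tau y^2+\mu^2,\qquad D+\lambda\ge c\,[\eta^4+\min(u^4,1)],\qquad|\partial_QD|\le\frac{C(D+\lambda)}{\eta E}.\tag{28}$$

The convergence is locally uniform in $y$. Splitting the integral at $Q=\sqrt E$, we also find

$$\int_0^1dQ\,(D+\lambda)^{-n}\to0\qquad(n=1,2).\tag{29}$$

*The wall state.*— We need the lowest eigenvalue of $W=X(0)-\mathcal A=D+\mathcal B$. The operator $G=(W_{11}+\lambda)^{-1}$ satisfies $0<G\le C/\ell$. Moreover, $\ell G\to1$ strongly in the variable $w$, because $(W_{11}+\lambda)/\ell\to1$ on functions of compact support.

By a Schur complement, the number of eigenvalues of $W$ below $-\lambda$ equals the number of eigenvalues above $1$ of

$$Z=(D+\lambda)^{-1/2}\big[\mathcal B_{01}G\mathcal B_{10}-\mathcal B_{00}\big](D+\lambda)^{-1/2}.$$

The kernel $\mathcal B_{00}(Q,Q')$ is uniformly bounded, so its contribution tends to zero by (29).

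In $\ell^{-1/2}\mathcal B_{10}(D+\lambda)^{-1/2}$, the part with $u>\sqrt\eta$ has norm $O(\sqrt\eta)$ by (28). For $u<\sqrt\eta$, the column of $\mathcal B_{10}$ at $u$ is $K(u-\kappa,w)+K(-u-\kappa,w)$, up to an error $O(\sqrt E)$ in $L^2(dw)$. It therefore lies within $O(\sqrt\eta)$ of $\beta(w)=2K(-1,w)$. Integrating separately over $|w|>1$ and $|w|<1$ gives

$$\|\beta\|^2=\frac{\nu^2}4\Big(\frac2\nu+\frac2{2+\nu}\Big)=\frac{\nu(1+\nu)}{2+\nu},\qquad\text{so that}\qquad\frac{\eta\,\|\beta\|^2}{\ell\lambda_0}=\frac2\pi .$$

By (28) and dominated convergence, $Z$ converges in norm, in the variable $y$, to the rank-one operator $\frac2\pi|\Omega^{-1/2}\rangle\langle\Omega^{-1/2}|$. Its nonzero eigenvalue is

$$\frac2\pi\int_0^\infty\frac{dy}{\Omega(y)}=\frac1{\mu\sqrt{\tau+2\mu}}.$$

This decreases through $1$ exactly where $\tau=\mu^{-2}-2\mu$. From now on $\mu$ has this value, and $-\lambda$ denotes the lowest eigenvalue of $W$. We have shown that $\lambda/\lambda_0\to\mu^2$, and that this eigenvalue is simple and lies below $\min D$.

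At $E=E_b$ this proves $E_w>E_b$. At $E=E_b(1+\eta^3)$, the value $X(0)$ has dropped by at least $c\eta^3$, because $-\partial_EX(0)=\frac V2\int R(q,q)^2dq\ge c/E$. Since $\lambda=O(\eta^4)$, we have $g\|A\|<1$ there. Thus $E_w$ lies in the interval considered, and we now set $E=E_w$.

The eigenvector $a=(a_0,a_1)$ of $W$ is such that $(D+\lambda)^{1/2}a_0$ is the top eigenvector of $Z$, and $a_1=-G\mathcal B_{10}a_0$. Up to normalization,

$$a_0\to\frac1{\Omega(y)}\quad\text{in }L^2(dy),\qquad\|a_1\|\le C\eta^3\|a_0\|.\tag{30}$$

*Momentum distribution.*— Consider

$$f(y)=\frac{\mu^{-1}+iy}{\mu-y^2+iy/\mu}.$$

This function is analytic and decaying in the lower half-plane, and its real part on the axis is $1/\Omega$. By (30), the Fourier transform $\hat\Delta$ of $\Delta$, extended by zero, therefore converges to $f$ in $L^2(dy)$ after normalization.

By the method of images, $\Psi_w$ is a signed sum of the four reflections of a function $\psi$ with $\hat\psi(p,q)\propto R(p,q)\hat\Delta(p+q)$. For bounded $y$, the first bound in (11) gives $R(Q/2+q,Q/2-q)=R(q,q)[1+O(\eta)]$. The second bound controls large $y$. Hence $\hat\psi$ is proportional to $R(q,q)f(y)$ in the variables of (3), up to a vanishing relative error in $L^2$.

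In position space this product has two factors. One is a function of $x_\uparrow-x_\downarrow$ with root-mean-square width $O(1/E)$, again by (11). The other is supported in $x_\uparrow+x_\downarrow>0$ and has a fixed shape on the larger scale $1/(\eta E)$. The weight outside the quadrant thus tends to zero, and the images are negligible. Consequently,

$$F_w(Q,q)\propto R(q,q)\,f(y)\tag{31}$$

up to a vanishing relative error in $L^2$.

To make (31) uniform in $y$, differentiate $a=-(D+\lambda)^{-1}\mathcal Ba$. By (11) and (28),

$$E\,\|\partial_Qa\|\le\frac C\eta\|a\|+C\big\|(D+\lambda)^{-1}\mathcal B|a|\big\|\le\frac{C}\eta\|a\| .$$

In the last step, the block $\mathcal B_{01}$ contributes at most $C\eta^{-4}\|a_1\|$, which is controlled by (30). The block $\mathcal B_{00}$ is controlled by (29), and the other two blocks by $D\ge\ell-C$.

Now apply $\partial_p+\partial_q$ to the sine transform $R\,[a(|p-q|)-a(|p+q|)]$, whose squared norm is of order $\|a\|^2/E$. With (11), this gives $\|(x_\uparrow+x_\downarrow)\Psi_w\|\le C/(\eta E)$. By (4), relation (31) then holds in $L^2(dq)$ uniformly in $y$.

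Since $R(q,q)$ is real, the two terms of (17) have the same limit. Uniformly in $y$,

$$\mathcal N\propto|f(y)|^2+o(1),\qquad|f(y)|^2=\frac{y^2+\mu^{-2}}{y^4+\tau y^2+\mu^2}.\tag{32}$$

The derivative of $|f|^2$ with respect to $y^2$ has the sign of $\mu^2+2/\mu-(y^2+\mu^{-2})^2$. Together with Statement 1, this proves (24). The maximum lies at $y\ne0$ exactly when $\mu^6+2\mu^3>1$, that is, when $\mu^3>\sqrt2-1$. This is (25). ∎

## IV. Conclusions

We have shown that the in-medium pair problem in a one-dimensional hard-wall box converges to the problem on a half-line. Whenever (19) holds, the wall binds the pair and the trapless binding energy is not recovered. This is the case for the balanced system studied in Ref. [5], for every imbalance in an explicit range of couplings, and for Cooper's Pauli-blocked problem at all couplings.

In the model of Ref. [5], the consequences can be computed at weak coupling. The binding energy of a polarized gas is multiplied by the factor $\rho>1$, and the regime of finite pair momentum is enlarged according to (26). The latter shift vanishes with $g$, in line with the qualitative similarity of the two phase diagrams seen in Ref. [5]. It does not vanish with $1/L$.

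Statements 3 and 4 are asymptotic, with $L\to\infty$ taken before $g\to0$. At the coupling of Ref. [5] we have established the sign of the energy shift of the balanced gas, but not its size. The resonance behind Statement 3 involves one fermion above and one below its Fermi level. It is specific to the dispersion (1), and we do not claim the factor $\rho$ for kernels (b) and (c).

Finally, our results concern the lowest pair state and the linear instability of the normal gas in one dimension. They neither exclude first-order transitions [16] nor imply that the walls change bulk thermodynamic densities. They show that the lowest pair state of a large box can live at its walls, so that its energy and momentum need not be those of the interior.
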